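\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{id}

\title[A Lagrangian construction with vacuum]{A Lagrangian construction of finite-energy weak solutions to the 1D Navier--Stokes--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of C.~Yu: the periodic 1D barotropic Navier--Stokes--Maxwell system has a global weak solution for every $\gamma>1$ and all finite-energy data, vacuum included.

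The proof takes a single limit of ordinary differential equations, with no artificial viscosity or pressure. The densities are compact because of an explicit formula for the Jacobian of the flow. The electromagnetic fields are compact because of their energy equality and Gronwall's lemma. The solution obtained also satisfies $\rho\le C_Tt^{-1/\gamma}$.
\end{abstract}

\maketitle

\section{Introduction}

When the displacement current is kept in the equations of a conducting fluid, the electromagnetic field solves a hyperbolic system, and the energy bounds it only in $L^2$. Passing to the limit in the Lorentz force is then a problem. For incompressible fluids in two and three dimensions this has led to existence theories with extra assumptions on the fields; see Masmoudi~\cite{Masmoudi} and Ars\'enio and Gallagher~\cite{AG}. For a compressible fluid in one dimension, Yu~\cite{Yu} recently proved that finite energy is enough. The purpose of this paper is to give a simpler proof of that theorem.

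Fix $a,\mu,\eps,\sigma>0$ and $\gamma>1$. On $\T=\R/\mathbb Z$ the system reads
\begin{align}
 \rho_t+(\rho u)_x&=0, \label{eq:mass}\\
 (\rho u)_t+(\rho u^2+a\rho^\gamma)_x-\mu u_{xx}&=-jb, \label{eq:mom}\\
 \eps E_t-b_x=-j,\qquad b_t-E_x&=0, \label{eq:maxwell}\\
 j&=\sigma(E+ub), \label{eq:ohm}
\end{align}
with $(\rho,\rho u,E,b)=(\rho_0,m_0,E_0,b_0)$ at $t=0$. The unknowns are the density $\rho$, the velocity $u$, the transverse fields $E$ and $b$, and the current $j$. The energy and the dissipation up to time $t$ are
\begin{align*}
 \mathcal E(t)&=\int_\T\Bigl(\frac12\rho u^2+\frac a{\gamma-1}\rho^\gamma
   +\frac\eps2E^2+\frac12b^2\Bigr)dx,\\
 \mathcal D(t)&=\int_0^t\!\!\int_\T\Bigl(\mu u_x^2+\frac1\sigma j^2\Bigr)dx\,ds,
\end{align*}
and their sum is constant along smooth solutions. We write $Q_T=(0,T)\times\T$, and $\|\cdot\|_q$ for the norm of $L^q(\T)$. The energy controls $u$ in $L^2_tH^1_x$, but no derivative of $\rho$, $E$ or $b$. An existence proof must therefore explain why the fields and the density converge strongly.

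\subsection{Maxwell--Ohm closure via the energy equality}

The fields are handled by the following statement.

\begin{theorem}[Maxwell--Ohm closure]\label{thm:maxwell}
Let $u_n\weak u$ in $L^2(0,T;H^1(\T))$, and let $\Pi_n$ be orthogonal projections in $L^2(\T)$ converging strongly to the identity. Suppose that $Z_n=(E_n,b_n)\in C([0,T];L^2(\T)^2)$ satisfies $\Pi_nE_n=E_n$ and, in distributions,
\begin{equation}\label{eq:maxwell-n}
 \eps\partial_tE_n-\partial_xb_n=-\Pi_nj_n,\qquad
 \partial_tb_n-\partial_xE_n=0,\qquad j_n=\sigma(E_n+u_nb_n).
\end{equation}
If $Z_n(0)\to Z_0$ in $L^2(\T)^2$, then $Z_n$ converges in $C([0,T];L^2(\T)^2)$ to the unique solution $Z=(E,b)$ of \eqref{eq:maxwell}--\eqref{eq:ohm} in that space with $Z(0)=Z_0$. Moreover $j_n\weak j$ in $L^2(Q_T)$ and $j_nb_n\weak jb$ in $L^1(Q_T)$.
\end{theorem}

The case $\Pi_n=I$ is due to Yu~\cite[Theorem~1.1]{Yu}, who proves it with semigroups, a frequency cutoff of the velocity, and an argument from bilinear control. The companion paper~\cite{Yu2} treats prescribed velocities in higher dimensions. We instead subtract the energy equality of the limit from that of $Z_n$ and apply Gronwall's lemma to the defect. Proving strong convergence by an energy estimate is a familiar device; for Maxwell's equations with a different coupling, see Joly, M\'etivier and Rauch~\cite{JMR}.

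\subsection{The construction and earlier work}

The existence proof in \cite{Yu} follows the scheme of Lions~\cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a~\cite{FNP}. It removes in turn a Galerkin cutoff, an artificial viscosity and an artificial pressure. In the last two limits it identifies the pressure through the effective flux and the renormalized continuity equation, referring to \cite{Lions,FNP} for part of the argument.

We use one limit and none of that theory. Let $X(t,y)$ be the position of the particle that starts at $y$, let $J=X_y$, and let $G(t,y)$ be the time integral of the stress $\mu u_x-a\rho^\gamma$ along its path. Formally, the momentum equation says that $G_y$ is the change of momentum minus the impulse of the Lorentz force. The energy bounds both in $L^1$, so $G$ has bounded variation in $y$. Moreover, the definition of $G$ is an ordinary differential equation for $J$, whose solution is
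\[
 J^\gamma=e^{\gamma G/\mu}\Bigl(1+\frac{a\gamma}\mu\rho_0^\gamma\int_0^te^{-\gamma G/\mu}\,ds\Bigr).
\]
The density along the path is $\rho_0/J$. It is thus an explicit function of $\rho_0$ and of two functions of bounded variation, and Helly's theorem makes it compact. Nothing degenerates where $\rho_0=0$. These computations remain exact when $X$ is required to be piecewise affine in $y$, and this requirement defines our approximation.

These tools come from the theory of the uncoupled 1D equations. The formula for $J$ is the barotropic form of the representation of Kazhikhov and Shelukhin~\cite{KS}. Labelling particles by position rather than by mass, so as to admit vacuum, appears for example in Li~\cite{Li}. Two-sided bounds of the form \eqref{eq:J-bounds} below were obtained for a free boundary problem by Luo, Xin and Yang~\cite{LXY}. Existence proofs by Lagrangian discretization are classical; see Hoff~\cite{Hoff86,Hoff87}, Amosov and Zlotnik~\cite{AZ}, and, more recently, Karafyllis and Papageorgiou~\cite{KP}. Hoff~\cite{Hoff98} proved strong convergence of densities along particle paths when $\rho_0$ is bounded above and away from zero. Tan, Wang and Zhang~\cite{TWZ} treat bounded densities with vacuum by higher-order estimates. What we add is an arrangement of these ideas that needs only the energy bounds, and so covers unbounded densities, vacuum and the Lorentz force together.

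\subsection{Finite-energy formulation and main theorem}

We use the solution class of \cite[Definition~1.2]{Yu}. Put $p_0=2\gamma/(\gamma+1)>1$ and
\[
 \mathcal E_0=\int_\T\Bigl(\frac{m_0^2}{2\rho_0}+\frac a{\gamma-1}\rho_0^\gamma
 +\frac\eps2E_0^2+\frac12b_0^2\Bigr)dx,
\]
where $m_0^2/\rho_0$ is read as $0$ on $\{\rho_0=m_0=0\}$.

\begin{definition}[Finite-energy weak solution]\label{def:weak}
We call $(\rho,u,E,b,j)$ a finite-energy weak solution on $Q_T$ if the following hold, with $m=\rho u$.
\begin{enumerate}
\item[(a)] The density is nonnegative, \eqref{eq:ohm} holds almost everywhere, and
\begin{gather*}
 \rho\in C_w([0,T];L^\gamma)\cap L^{\gamma+1}(Q_T),\qquad m\in C_w([0,T];L^{p_0}),\\
 \sqrt\rho\,u\in L^\infty(0,T;L^2),\qquad u\in L^2(0,T;H^1),\\
 E,b\in C([0,T];L^2),\qquad j\in L^2(Q_T).
\end{gather*}
\item[(b)] For every smooth $\psi$ on $[0,T]\times\T$ with $\psi(T)=0$,
\begin{align*}
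 \int_{Q_T}(\rho\psi_t+m\psi_x)+\int_\T\rho_0\psi(0)&=0,\\
 \int_{Q_T}\bigl(m\psi_t+(mu+a\rho^\gamma-\mu u_x)\psi_x-jb\psi\bigr)+\int_\T m_0\psi(0)&=0,\\
 \int_{Q_T}(\eps E\psi_t-b\psi_x-j\psi)+\eps\int_\T E_0\psi(0)&=0,\\
 \int_{Q_T}(b\psi_t-E\psi_x)+\int_\T b_0\psi(0)&=0.
\end{align*}
\item[(c)] Whenever $B\in C^1([0,\infty))$ and $B'$ has compact support,
\[
 B(\rho)_t+(B(\rho)u)_x+\bigl(\rho B'(\rho)-B(\rho)\bigr)u_x=0
 \quad\text{in distributions.}
\]
\item[(d)] $\mathcal E(t)+\mathcal D(t)\le\mathcal E_0$ for almost every $t\in(0,T)$.
\end{enumerate}
\end{definition}

The next statement is \cite[Theorem~1.4]{Yu}, with the pointwise bound in \eqref{eq:main-bounds} added.

\begin{theorem}[Global existence with vacuum]\label{thm:main}
Let $\gamma>1$ and $a,\mu,\eps,\sigma>0$. Suppose that
\begin{gather*}
 0\le\rho_0\in L^\gamma(\T),\qquad M:=\int_\T\rho_0\,dx>0,\qquad E_0,b_0\in L^2(\T),\\
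 m_0=0\ \text{a.e. on }\{\rho_0=0\},\qquad m_0^2/\rho_0\in L^1(\T).
\end{gather*}
Then there is a quintuple $(\rho,u,E,b,j)$ on $(0,\infty)\times\T$ that is a finite-energy weak solution on every $Q_T$. It satisfies
\begin{equation}\label{eq:main-bounds}
 \int_{Q_T}\rho^{\gamma+1}\le C_T,\qquad
 \|\rho(t)\|_\infty\le C_Tt^{-1/\gamma}\quad(0<t\le T),
\end{equation}
where $C_T$ depends only on $T$, $M$, $\mathcal E_0$ and the parameters.
\end{theorem}

Section~\ref{sec:flow} proves compactness of the density for piecewise affine flows. Section~\ref{sec:maxwell} proves Theorem~\ref{thm:maxwell}. Section~\ref{sec:construction} defines the approximation and passes to the limit. Only textbook analysis is used, and no result of the papers cited above.

\section{Piecewise affine flows and the integrated stress}\label{sec:flow}

For $N\ge2$, divide $\T$ into the cells $I_k=[k/N,(k+1)/N)$, $k\in\mathbb Z/N\mathbb Z$. Let $V_N$ be the space of continuous periodic functions that are affine on each cell. On each cell, let $r=r_N$ be the mean of $\rho_0$ over that cell plus $1/N$. Averaging over cells is a contraction in $L^\gamma$ and converges uniformly on continuous functions. Hence
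\begin{equation}\label{eq:r}
 \|r_N\|_\gamma\le\|\rho_0\|_\gamma+1,\qquad r_N\to\rho_0\quad\text{in }L^\gamma(\T).
\end{equation}

A \emph{flow} is a $C^1$ path $t\mapsto X(t,\cdot)\in\id+V_N$ with $X(0)=\id$ and $J:=X_y>0$. Each $X(t,\cdot)$ is a piecewise affine homeomorphism of $\T$. For a function $f(t,x)$ we write $\tilde f(t,y)=f(t,X(t,y))$, so that
\[
 \int_\T f\,dx=\int_\T\tilde fJ\,dy.
\]
The density, velocity, stress and integrated stress of the flow are defined by
\begin{equation}\label{eq:defs}
 \tilde\rho=\frac rJ,\qquad \tilde u=X_t,\qquad S=\mu u_x-a\rho^\gamma,\qquad
 G(t,y)=\int_0^t\tilde S(s,y)\,ds.
\end{equation}
Note that $\widetilde{u_x}=J_t/J$, and that $J$, $\tilde S$ and $G$ are constant on each cell. We denote by $\Var$ the total variation over $\T$.

Every flow solves the renormalized continuity equation exactly. Indeed, for $B$ and $\psi(t,x)$ of class $C^1$, differentiating $\int B(r/J)\tilde\psi J\,dy$ in time gives
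\begin{equation}\label{eq:transport}
 \frac d{dt}\int_\T B(\rho)\psi\,dx
 =\int_\T\Bigl(B(\rho)(\psi_t+u\psi_x)-\bigl(\rho B'(\rho)-B(\rho)\bigr)u_x\psi\Bigr)dx.
\end{equation}

\begin{proposition}[Bounds and compactness for the density]\label{prop:density}
For each $N$ let $X_N$ be a flow on $[0,T]$, and suppose that
\begin{equation}\label{eq:hyp}
 \sup_{t\le T}\bigl(\|\rho_N(t)\|_\gamma+\Var G_N(t)\bigr)+\|\partial_xu_N\|_{L^2(Q_T)}\le K
\end{equation}
with $K$ independent of $N$. Then, with $C$ depending only on $K,T,a,\mu,\gamma$:
\begin{enumerate}
\item[(i)] $\rho_N(t,x)\le Ct^{-1/\gamma}$ for $0<t\le T$;
\item[(ii)] the mesh size $\ell_N=\sup_{t\le T}\max_k|X_N(t,I_k)|$ tends to zero;
\item[(iii)] for each $t\in[0,T]$, the sequence $\rho_N(t)$ is relatively compact in $L^\gamma(\T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $N$ in the first two steps.

\smallskip
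\noindent\emph{Step 1: $G$ is bounded.}
Put $g(t)=\int GJ\,dy$. Since $J\,dy$ is a probability measure, $|G-g|\le\Var G\le K$. Using $\int J_t\,dy=0$ and $\int u_x\,dx=0$, we find
\[
 g'=\int_\T\tilde SJ\,dy+\int_\T GJ_t\,dy
 =-a\int_\T\rho^\gamma dx+\int_\T(G-g)J_t\,dy.
\]
As $\int|J_t|\,dy=\|u_x\|_1$, this gives $|g'|\le aK^\gamma+K\|u_x\|_2$. Since $g(0)=0$, both $g$ and $G$ are bounded by $C$.

\smallskip
\noindent\emph{Step 2: the Jacobian.}
Put $h=e^{-\gamma G/\mu}$ and $A=\int_0^th\,ds$. By \eqref{eq:defs}, $G_t=\mu J_t/J-ar^\gamma J^{-\gamma}$, and therefore $(J^\gamma h)_t=(a\gamma/\mu)r^\gamma h$. Integrating in time,
\begin{equation}\label{eq:J}
 J^\gamma=h^{-1}\Bigl(1+\frac{a\gamma}\mu r^\gamma A\Bigr).
\end{equation}
By Step~1 we have $C^{-1}\le h\le C$, so
\begin{equation}\label{eq:J-bounds}
 C^{-1}(1+tr^\gamma)\le J^\gamma\le C(1+tr^\gamma).
\end{equation}
The lower bound gives (i), because $\tilde\rho=r/J$. The upper bound and \eqref{eq:r} bound $\|J(t)\|_\gamma$ uniformly in $t$ and $N$. H\"older's inequality then gives $|X(t,I_k)|=\int_{I_k}J\,dy\le\|J(t)\|_\gamma N^{1/\gamma-1}$, which proves (ii).

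\smallskip
\noindent\emph{Step 3: compactness.}
Fix $t$. By Step~1 and \eqref{eq:hyp}, the functions $h_N(t,\cdot)$ and $A_N(t,\cdot)$ are uniformly bounded and have uniformly bounded variation. By Helly's selection theorem, any subsequence has a further subsequence along which both converge pointwise. By \eqref{eq:r} we may also arrange that $r_N\to\rho_0$ a.e.\ and $r_N\le R$ for some $R\in L^\gamma$. Finally, we may arrange that $X_N(t,0)$ converges in $\T$.

Now \eqref{eq:J} and \eqref{eq:J-bounds} show that $J_N(t)$ converges a.e.\ to some $J_*$, and that $C^{-1}\le J_N(t)\le C(1+R)$. Thus $J_N(t)\to J_*$ in $L^1$, and $X_N(t,\cdot)$ converges uniformly to an absolutely continuous homeomorphism $X_*$ of $\T$ with $X_*'=J_*$. Define $\rho_*$ by $\rho_*\circ X_*=\rho_0/J_*$. For $q\in\{1,\gamma\}$ and $\phi\in C(\T)$, dominated convergence with a multiple of $R^q$ as majorant gives
\begin{align*}
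 \int_\T\rho_N(t)^q\phi\,dx&=\int_\T r_N^qJ_N^{1-q}\phi(X_N)\,dy\\
 &\longrightarrow\int_\T\rho_0^qJ_*^{1-q}\phi(X_*)\,dy=\int_\T\rho_*^q\phi\,dx.
\end{align*}
So $\rho_N(t)\weak\rho_*$ in $L^\gamma$ and $\|\rho_N(t)\|_\gamma\to\|\rho_*\|_\gamma$. Since $L^\gamma$ is uniformly convex, the convergence is strong.
\end{proof}

\section{Compactness for the Maxwell--Ohm system}\label{sec:maxwell}

We begin with two standard facts about weak convergence, which will also serve for the fluid. They are simple cases of \cite[Appendix~C and Lemma~5.1]{Lions}.

\begin{lemma}[Weak limits and products]\label{lem:weak}
\leavevmode
\begin{enumerate}
\item[(a)] Let $1<q<\infty$ and $\sup_{n,t}\|f_n(t)\|_q<\infty$. Suppose that, for each trigonometric polynomial $\phi$, the function $t\mapsto\int f_n(t)\phi\,dx$ is the sum of a term bounded in $H^1(0,T)$ and a term tending to zero uniformly. Then there are a subsequence and $f\in C_w([0,T];L^q)$ such that $f_n(t)\weak f(t)$ in $L^q$, uniformly in $t\in[0,T]$.
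\item[(b)] Let $\sup_{n,t}\|f_n(t)\|_1<\infty$, let $f_n(t)\weak f(t)$ in $L^1(\T)$ for every $t$, and let $u_n\weak u$ in $L^2(0,T;H^1)$. Then $f_nu_n\weak fu$ in $L^1(Q_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Arzel\`a--Ascoli theorem and a diagonal argument, each Fourier coefficient of $f_n(t)$ converges uniformly, along one subsequence, to a continuous function of $t$. The claim follows from the $L^q$ bound and the density of trigonometric polynomials in $L^{q'}$.

(b) Let $\psi\in L^\infty(Q_T)$. The embedding $H^1(\T)\subset C(\T)$ is compact, so by duality $L^1(\T)\subset H^{-1}(\T)$ is compact. Hence $\psi f_n(t)\to\psi f(t)$ in $H^{-1}$ for a.e.\ $t$. By dominated convergence, $\psi f_n\to\psi f$ in $L^2(0,T;H^{-1})$. Pair this with $u_n\weak u$.
\end{proof}

For $Z=(E,b)$ put $\|Z\|^2=\eps\|E\|_2^2+\|b\|_2^2$. Let $P_N$ be the orthogonal projection onto the space $W_N$ of real trigonometric polynomials of degree at most $N$.

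\begin{lemma}[Energy equality]\label{lem:energy}
Let $f\in L^2(Q_T)$, and let $Z=(E,b)\in C_w([0,T];L^2(\T)^2)$ solve $\eps E_t-b_x=-f$, $b_t=E_x$ in distributions. Then $Z\in C([0,T];L^2(\T)^2)$ and
\begin{equation}\label{eq:em-energy}
 \|Z(t)\|^2=\|Z(0)\|^2-2\int_0^t\!\!\int_\T fE\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
The projection $P_NZ$ is absolutely continuous in time and solves the same equations with source $P_Nf$. Integration by parts gives $\frac d{dt}\|P_NZ\|^2=-2\int fP_NE\,dx$. Integrate in time and let $N\to\infty$ to obtain \eqref{eq:em-energy}. In particular $\|Z(t)\|$ is continuous, so the weakly continuous path $Z$ is strongly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxwell}]
\emph{Step 1: the weak limit.}
Since $\Pi_nE_n=E_n$, Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:em-energy-n}
 \|Z_n(t)\|^2=\|Z_n(0)\|^2-2\int_0^t\!\!\int_\T j_nE_n
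 \le\|Z_n(0)\|^2+C\int_0^t\|u_n\|_\infty\|Z_n\|^2ds.
\end{equation}
The sequence $u_n$ is bounded in $L^2_tL^\infty_x$. By Gronwall's lemma $Z_n$ is bounded in $L^\infty_tL^2_x$, and then $j_n$ is bounded in $L^2(Q_T)$. The same estimate, applied to the difference of two solutions of \eqref{eq:maxwell}--\eqref{eq:ohm}, proves uniqueness. It therefore suffices to argue along a subsequence of an arbitrary subsequence.

By \eqref{eq:maxwell-n} and Lemma~\ref{lem:weak}(a), we may assume that $Z_n(t)\weak Z(t)$ in $L^2$ uniformly in $t$, with $Z(0)=Z_0$. Lemma~\ref{lem:weak}(b) identifies the weak limit of $u_nb_n$ as $ub$. Hence $j_n\weak j=\sigma(E+ub)$ in $L^2(Q_T)$, and $Z$ solves \eqref{eq:maxwell}--\eqref{eq:ohm}. By Lemma~\ref{lem:energy}, $Z$ is continuous in $L^2$ and satisfies \eqref{eq:em-energy} with $f=j$.

\smallskip
\noindent\emph{Step 2: the defect.}
Put $D_n(t)=\|Z_n(t)-Z(t)\|^2$ and fix $t$. The weak convergences of Step~1 and the two energy equalities give
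\begin{align*}
 D_n(t)&=\|Z_n(t)\|^2-\|Z(t)\|^2+o(1)
 =-2\int_0^t\!\!\int_\T(j_nE_n-jE)+o(1)\\
 &=-2\int_0^t\!\!\int_\T(j_n-j)(E_n-E)+o(1).
\end{align*}
Insert
\[
 j_n-j=\sigma(E_n-E)+\sigma(u_n-u)b+\sigma u_n(b_n-b).
\]
The first term contributes a nonpositive amount. The second contributes $o(1)$, by Lemma~\ref{lem:weak}(b) applied to $f_n=b(E_n-E)$ and the sequence $u_n-u\weak0$. Estimating the third, we obtain
\[
 D_n(t)\le C\int_0^t\|u_n\|_\infty D_n\,ds+o(1)
 \le C\Bigl(\int_0^tD_n^2\,ds\Bigr)^{1/2}+o(1).
\]
The $D_n$ are uniformly bounded. By Fatou's lemma, $D=\limsup_nD_n$ satisfies $D(t)^2\le C\int_0^tD^2\,ds$, and Gronwall's lemma gives $D=0$. Thus $Z_n(t)\to Z(t)$ in $L^2$ for every $t$. In particular $b_n\to b$ in $L^2(Q_T)$, and so $j_nb_n\weak jb$ in $L^1(Q_T)$.

It remains to see that $D_n\to0$ uniformly. The functions $\|Z_n(t)\|^2$ are equicontinuous by the equality in \eqref{eq:em-energy-n}, so they converge uniformly to $\|Z(t)\|^2$. So do the scalar products $\langle Z_n(t),Z(t)\rangle$, because the weak convergence is uniform in $t$ and $Z([0,T])$ is compact in $L^2$. Expanding $D_n$ finishes the proof.
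\end{proof}

\section{The global construction}\label{sec:construction}

\subsection{Approximation and energy}

Let $q_0=m_0/\sqrt{\rho_0}\in L^2(\T)$, with $q_0=0$ on $\{\rho_0=0\}$, and put $m_{0,N}=\sqrt{r_N}\,q_0$. Since $\|\sqrt{r_N}-\sqrt{\rho_0}\|_2^2\le\|r_N-\rho_0\|_1$, we have $m_{0,N}\to m_0$ in $L^1$.

We omit the index $N$ from the unknowns until Section~\ref{sec:limit}. We seek a flow $X$ and fields $E(t),b(t)\in W_N$ such that, with the notation \eqref{eq:defs} and with $j=\sigma(E+ub)$,
\begin{gather}
 \int_\T\bigl(rX_{tt}\varphi+\tilde S\varphi_y+\tilde\jmath\,\tilde bJ\varphi\bigr)dy=0
 \qquad\text{for all }\varphi\in V_N, \label{eq:scheme-mom}\\
 \eps E_t-b_x=-P_Nj,\qquad b_t-E_x=0. \label{eq:scheme-em}
\end{gather}
Equation \eqref{eq:scheme-mom} is the Galerkin form of \eqref{eq:mom} in the variable $y$. The initial fields are $P_NE_0$ and $P_Nb_0$. The initial velocity $X_t(0)\in V_N$ is defined by
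\begin{equation}\label{eq:scheme-data}
 \int_\T rX_t(0)\varphi\,dy=\int_\T m_{0,N}\varphi\,dy\qquad\text{for all }\varphi\in V_N.
\end{equation}
Taking $\varphi=X_t(0)$ shows that $\int rX_t(0)^2dy\le\|q_0\|_2^2$. With \eqref{eq:r}, the initial energy $\mathcal E_N(0)$ of the approximation therefore satisfies
\begin{equation}\label{eq:initial-energy}
 \mathcal E_N(0)\le C(1+\mathcal E_0),\qquad\limsup_{N\to\infty}\mathcal E_N(0)\le\mathcal E_0.
\end{equation}

\begin{proposition}[Approximate solutions]\label{prop:scheme}
For every $N\ge2$, problem \eqref{eq:scheme-mom}--\eqref{eq:scheme-data} has a solution for all $t\ge0$, and its energy and dissipation satisfy
\begin{equation}\label{eq:energy-N}
 \mathcal E_N(t)+\mathcal D_N(t)=\mathcal E_N(0).
\end{equation}
For every $T$, the following bounds hold uniformly in $N$, where $m=\rho u$:
\begin{equation}\label{eq:bounds}
\begin{gathered}
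 \rho\in L^\infty_tL^\gamma_x,\qquad m\in L^\infty_tL^{p_0}_x,\qquad u\in L^2_tH^1_x,\\
 mu,\ S,\ jb\in L^2_tL^1_x,\qquad \sup_{t\le T}\Var G(t)\le C_T.
\end{gathered}
\end{equation}
In particular, Proposition~\ref{prop:density} applies.
\end{proposition}

\begin{proof}
The form $\int r\varphi_1\varphi_2\,dy$ is positive definite on $V_N$. We have $\tilde S=\mu J_t/J-ar^\gamma J^{-\gamma}$ and $\tilde\jmath=\sigma(E\circ X+X_t\,b\circ X)$, and the coefficients of $P_Nj$ are the integrals $\int\tilde\jmath\,e(X)J\,dy$ with $e\in W_N$. Hence \eqref{eq:scheme-mom}--\eqref{eq:scheme-em} is an ordinary differential equation for $(X,X_t,E,b)$ whose right-hand side is smooth on the open set $\{J>0\}$. It has a local solution.

Take $\varphi=X_t$ in \eqref{eq:scheme-mom}. Since $\int\rho^\gamma dx=\int r^\gamma J^{1-\gamma}dy$, we get
\[
 \frac d{dt}\int_\T\Bigl(\frac12\rho u^2+\frac a{\gamma-1}\rho^\gamma\Bigr)dx
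 +\mu\int_\T u_x^2\,dx=-\int_\T jub\,dx.
\]
From \eqref{eq:scheme-em}, $\frac12\frac d{dt}\int(\eps E^2+b^2)\,dx=-\int jE\,dx$. Adding and using Ohm's law gives \eqref{eq:energy-N}. For fixed $N$ we have $r\ge1/N$, so \eqref{eq:energy-N} bounds $X_t$, $E$ and $b$, and it bounds $J$ away from zero on every cell. On bounded time intervals the solution thus stays in a compact subset of $\{J>0\}$, and it is global.

We turn to \eqref{eq:bounds}. The mass is $\int\rho\,dx=M+1/N$. The weighted mean $\int\rho u\big/\int\rho$ lies between the minimum and the maximum of $u$, whence
\[
 \|u\|_\infty\le\|u_x\|_2+M^{-1/2}\|\sqrt\rho\,u\|_2.
\]
Also $\|m\|_{p_0}\le\|\sqrt\rho\|_{2\gamma}\|\sqrt\rho\,u\|_2$ and $\|jb\|_1\le\|j\|_2\|b\|_2$. All bounds in \eqref{eq:bounds} except the last now follow from \eqref{eq:initial-energy} and \eqref{eq:energy-N}.

For the last, let $\lambda_k\in V_N$ equal $1$ at $k/N$ and $0$ at the other nodes. Take $\varphi=\lambda_k$ in \eqref{eq:scheme-mom}, integrate in time, and use \eqref{eq:scheme-data}:
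\[
 G(t)|_{I_k}-G(t)|_{I_{k-1}}
 =\int_\T\Bigl(rX_t(t)-m_{0,N}+\int_0^t\tilde\jmath\,\tilde bJ\,ds\Bigr)\lambda_k\,dy.
\]
Since $\lambda_k\ge0$ and $\sum_k\lambda_k=1$, summing absolute values gives
\[
 \Var G(t)\le\|m(t)\|_1+\|m_{0,N}\|_1+\|jb\|_{L^1(Q_T)}\le C_T.\qedhere
\]
\end{proof}

\subsection{The momentum equation in Eulerian form}

\begin{lemma}[Consistency]\label{lem:consistency}
For $\phi\in C^2(\T)$ and $0\le t\le T$,
\begin{equation}\label{eq:consistency}
 \int_\T\bigl(m(t)-m_{0,N}\bigr)\phi\,dx
 =\int_0^t\!\!\int_\T\bigl((mu-S)\phi'-jb\phi\bigr)dx\,ds+O(\ell_N),
\end{equation}
where the implied constant does not depend on $t$ or $N$.
\end{lemma}

\begin{proof}
Let $x_k(t)=X(t,k/N)$, and interpolate $\phi(X)$ by
\[
 \varphi(t,y)=\sum_k\phi(x_k(t))\lambda_k(y).
\]
Then $\varphi(t)\in V_N$, so \eqref{eq:scheme-mom} and \eqref{eq:scheme-data} give
\begin{multline}\label{eq:moving-test}
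 \int_\T rX_t(t)\varphi(t)\,dy-\int_\T m_{0,N}\varphi(0)\,dy\\
 =\int_0^t\!\!\int_\T\bigl(rX_t\varphi_t-\tilde S\varphi_y-\tilde\jmath\,\tilde bJ\varphi\bigr)dy\,ds.
\end{multline}
On $I_k$ only $\lambda_k$ and $\lambda_{k+1}$ are nonzero, and $X$ is within $\ell_N$ of $x_k$ and $x_{k+1}$. There $\varphi_y/J$ is the difference quotient of $\phi$ between $x_k$ and $x_{k+1}$. Moreover,
\[
 \varphi_t-X_t\phi'(X)=\sum_i\bigl(\phi'(x_i)-\phi'(X)\bigr)\dot x_i\lambda_i,
 \qquad|\dot x_i|\le\|u\|_\infty.
\]
It follows that
\[
 |\varphi-\phi(X)|+|\varphi_y/J-\phi'(X)|\le C_\phi\ell_N,\qquad
 |\varphi_t-X_t\phi'(X)|\le C_\phi\ell_N\|u\|_\infty.
\]
In \eqref{eq:moving-test}, replace $\varphi$, $\varphi_y$ and $\varphi_t$ by $\phi(X)$, $J\phi'(X)$ and $X_t\phi'(X)$. Then change variables, using $rX_t=\tilde mJ$. The result is \eqref{eq:consistency}, with an error at most
\[
 C_\phi\ell_N\Bigl(\|m(t)\|_1+\|m_{0,N}\|_1
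 +\int_0^T\bigl(\|m\|_1\|u\|_\infty+\|S\|_1+\|jb\|_1\bigr)ds\Bigr).
\]
The bracket is bounded by \eqref{eq:bounds}.
\end{proof}

\subsection{Passage to the limit and completion of the proof}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The approximate solutions exist for all time. We make the extractions below for $T=1,2,\dots$ and take a diagonal subsequence, so it is enough to work on one $Q_T$.

\smallskip
\noindent\emph{Step 1: convergence.}
By \eqref{eq:bounds} we may assume that $u_N\weak u$ in $L^2(0,T;H^1)$. Theorem~\ref{thm:maxwell} with $\Pi_N=P_N$ gives
\[
 (E_N,b_N)\to(E,b)\ \text{ in }C_tL^2_x,\qquad
 j_N\weak j\ \text{ in }L^2(Q_T),\qquad
 j_Nb_N\weak jb\ \text{ in }L^1(Q_T),
\]
where $(E,b,j)$ solves \eqref{eq:maxwell}--\eqref{eq:ohm} with initial value $(E_0,b_0)$.

Taking $B(\rho)=\rho$ in \eqref{eq:transport} gives, for smooth $\phi(x)$,
\begin{equation}\label{eq:mass-N}
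 \int_\T\bigl(\rho_N(t)-r_N\bigr)\phi\,dx=\int_0^t\!\!\int_\T m_N\phi'\,dx\,ds.
\end{equation}
By \eqref{eq:mass-N}, \eqref{eq:consistency}, \eqref{eq:bounds} and $\ell_N\to0$, Lemma~\ref{lem:weak}(a) applies to $\rho_N$ and $m_N$. Along a subsequence, for every $t$,
\[
 \rho_N(t)\weak\rho(t)\ \text{ in }L^\gamma,\qquad m_N(t)\weak m(t)\ \text{ in }L^{p_0},
\]
and both limits are weakly continuous in time. Lemma~\ref{lem:weak}(b), applied first to $\rho_N$ and then to $m_N$, shows that
\begin{equation}\label{eq:convection}
 m=\rho u,\qquad \rho_Nu_N^2\weak\rho u^2\quad\text{in }L^1(Q_T).
\end{equation}
By Proposition~\ref{prop:density}(iii), $\rho_N(t)\to\rho(t)$ strongly in $L^\gamma(\T)$ for every $t$. Dominated convergence in time then gives
\begin{equation}\label{eq:pressure}
 \rho_N\to\rho\ \text{ in }L^\gamma(Q_T),\qquad\rho_N^\gamma\to\rho^\gamma\ \text{ in }L^1(Q_T).
\end{equation}
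Proposition~\ref{prop:density}(i) gives $0\le\rho(t)\le C_Tt^{-1/\gamma}$. Since $\gamma>1$,
\[
 \int_{Q_T}\rho^{\gamma+1}\le C_T\int_0^Tt^{-1/\gamma}\|\rho(t)\|_\gamma^\gamma\,dt\le C_T.
\]
This proves \eqref{eq:main-bounds}.

\smallskip
\noindent\emph{Step 2: the equations.}
Every term of \eqref{eq:mass-N} and \eqref{eq:consistency} now converges, so the limit satisfies both identities with data $\rho_0,m_0$ and no error term. Multiply them by $-\theta'(t)$, where $\theta$ is smooth and $\theta(T)=0$, and integrate in time. This gives the first two identities of Definition~\ref{def:weak}(b) for $\psi=\theta(t)\phi(x)$. They extend to general $\psi$, because the Fourier series of $\psi$ in $x$ converges in $C^1([0,T]\times\T)$. The other two identities hold because $(E,b)\in C_tL^2_x$ solves \eqref{eq:maxwell} with initial value $(E_0,b_0)$.

Let $B$ be as in Definition~\ref{def:weak}(c). The functions $B(z)$ and $zB'(z)-B(z)$ are bounded and continuous, so by \eqref{eq:pressure} their compositions with $\rho_N$ converge in $L^2(Q_T)$. Since $u_N$ and $\partial_xu_N$ converge weakly in $L^2(Q_T)$, the time integral of \eqref{eq:transport} passes to the limit. This proves (c).

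\smallskip
\noindent\emph{Step 3: the energy inequality.}
Multiply \eqref{eq:energy-N} by a bounded function $\chi(t)\ge0$ and integrate over $(0,T)$. By \eqref{eq:convection}, \eqref{eq:pressure} and the strong convergence of the fields, $\int\chi\,\mathcal E_N\,dt\to\int\chi\,\mathcal E\,dt$. For each $t$, weak lower semicontinuity gives $\mathcal D(t)\le\liminf_N\mathcal D_N(t)$. Fatou's lemma and \eqref{eq:initial-energy} yield
\[
 \int_0^T\chi\,(\mathcal E+\mathcal D)\,dt\le\mathcal E_0\int_0^T\chi\,dt.
\]
As $\chi$ is arbitrary, (d) holds. In particular $\sqrt\rho\,u\in L^\infty(0,T;L^2)$. The rest of (a) was obtained in Step~1.
\end{proof}

\end{document}
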